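\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\title{Embedding groups in simple groups with no proper abnormal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\begin{abstract}
We embed an arbitrary group $A$ in a simple group with no proper abnormal subgroups, of any prescribed infinite cardinality $\kappa \geq |A|$. We determine exactly when the simple group can also be made to have no proper subgroup of cardinality $\kappa$. This extends a theorem of Corson, whose examples have cardinality $\aleph_0$ or $\aleph_1$. We also give a soluble, locally finite group which has no proper abnormal subgroups and is not locally nilpotent.
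\end{abstract}

\maketitle

\section{Introduction}

A subgroup $K$ of a group $G$ is called \emph{abnormal} when each $g \in G$ lies in the subgroup generated by $K$ and $g^{-1}Kg$. A maximal subgroup is either normal or abnormal, so every finitely generated nonabelian simple group has a proper abnormal subgroup.

Answering a question of Revin \cite[Problem 19.74]{KhMaz}, Corson \cite{Co} constructed two infinite torsion-free simple groups having neither maximal nor proper abnormal subgroups. One is countable. The other has cardinality $\aleph_1$ and is a \emph{J\'onsson group}: its proper subgroups all have smaller cardinality. We show that such simple groups exist in every infinite cardinality and can contain any given group, and we find the exact range of the J\'onsson examples. A \emph{J\'onsson algebra} is a set with countably many finitary operations whose proper subalgebras all have smaller cardinality.

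\begin{theorem}\label{main}
Let $A$ be a group and let $\kappa \geq |A|$ be an infinite cardinal. Then $A$ is a proper malnormal subgroup of a group $H$ of cardinality $\kappa$ such that
\begin{enumerate}
\item $H$ is simple;
\item every element of finite order in $H$ is conjugate into $A$;
\item $H$ has no maximal subgroup; and
\item $H$ has no proper abnormal subgroup.
\end{enumerate}
Such an $H$ can be chosen to be a J\'onsson group if and only if $\kappa > |A| + \aleph_0$ and there is a J\'onsson algebra of cardinality $\kappa$.
\end{theorem}

Corson's theorem is the case in which $A$ is trivial and $\kappa \leq \aleph_1$. J\'onsson algebras exist at the successor of each regular cardinal and, in the constructible universe, at every infinite cardinal (see \cite{CoJ} for references). So every group embeds in a J\'onsson group satisfying (1)--(4). A simple J\'onsson group of cardinality $\aleph_1$ without maximal subgroups was first built by Shelah \cite{Sh}, and Corson \cite{CoJ} showed that an uncountable cardinal carrying a J\'onsson algebra carries a simple J\'onsson group.

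The construction gives $2^{\kappa}$ torsion-free examples of each infinite cardinality $\kappa$, which is the largest possible number (Remark \ref{many}). Corson's groups also showed that a group without proper abnormal subgroups need not be locally nilpotent, settling a question in \cite{KRV}. In Remark \ref{soluble} we give an elementary example which is moreover soluble and locally finite. We do not know whether an infinite simple example can be locally finite.

In \cite{Co} the group is the union of a chain of countable subgroups, and each proper subgroup lies in a term which is normal in the next term. An uncountable group with such a chain of smaller subgroups must be a J\'onsson group of regular cardinality. We keep Corson's way of excluding abnormality, but replace the chain with a family of subgroups indexed by the closed sets of a closure operator on $\kappa$. Prescribing subgroups by a closure operator is an idea of Obraztsov \cite{Ob}, which was combined with J\'onsson algebras in \cite{CoJ}. We need many of these subgroups to have their own homomorphisms onto $\mathbb{Z}/2$. Obraztsov's theorem does not supply these, so we build $H$ directly as a limit of small cancellation quotients, in the manner of Ol'shanskii \cite{Ol93} and Osin \cite{Os10}. The shape of the relators goes back to \cite{Ol}.

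Section \ref{Prep} collects the tools. Section \ref{Step} treats a single quotient, and in Section \ref{Build} we pass to the limit.

\section{Background Results}\label{Prep}

Fix $A$ and $\kappa$ as in Theorem \ref{main}, and regard $\kappa$ as the set of smaller ordinals. Given a family $\mathcal{F}$ of operations on $\kappa$ of finite positive arity, a subset of $\kappa$ is \emph{closed} if it is closed under all of them. In particular $\emptyset$ is closed. Write $\cl(Z)$ for the least closed set containing $Z$.

\begin{lemma}\label{closed}
There is a countable family $\mathcal{F}$ such that
\begin{enumerate}[(i)]
\item if $C \neq \kappa$ is closed and $\gamma = \min(\kappa \setminus C)$, then $C \cup \{\gamma\}$ is closed and omits $\gamma + 1$;
\item each finite subset of $\kappa$ lies in a set $D$ such that $C \cup D$ is a proper closed set whenever $C$ is.
\end{enumerate}
If there is a J\'onsson algebra of cardinality $\kappa$, we can also arrange that every proper closed set has cardinality less than $\kappa$.
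\end{lemma}

\begin{proof}
Let $\pi(\alpha + 1) = \alpha$, and let $\pi(\alpha) = \alpha$ when $\alpha$ is not a successor. The family $\{\pi\}$ satisfies (i). For (ii) let $D$ be the closure of the finite set. It is finite, whereas a proper closed set has infinite complement.

Now take a J\'onsson algebra on $\kappa$. Let $\mathcal{F}$ consist of $\pi$ and, for each term operation $f$ of positive arity, the operation
\[
f^*(\alpha_1, \ldots, \alpha_j) = \min\{f(\alpha_1, \ldots, \alpha_j), \alpha_1, \ldots, \alpha_j\}.
\]
Suppose that $C$ is closed, $|C| = \kappa$ and $\beta < \kappa$. The elements of $C$ above $\beta$ generate the algebra, so $\beta = f(\alpha_1, \ldots, \alpha_j) = f^*(\alpha_1, \ldots, \alpha_j)$ for some of these elements and some $f$. Hence $C = \kappa$. The value of an operation in $\mathcal{F}$ never exceeds any of its arguments, so the union of a closed set and an initial segment of $\kappa$ is closed. This gives (i), and it gives (ii) with $D$ a proper initial segment.
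\end{proof}

Fix such a family, with the additional property whenever it is available.

We work in Cayley graphs over infinite alphabets. We write $d$ for the metric, $[x,y]$ for a geodesic, $(x \cdot y)_z$ for the Gromov product, and $p_-$, $p_+$, $|p|$ for the endpoints and length of a path $p$. The following standard facts about a $\delta$-hyperbolic graph will be used freely (see \cite[Chapter III.H]{BH}). None requires local finiteness.
\begin{itemize}
\item Two quasi-geodesics with the same endpoints are at Hausdorff distance bounded in terms of $\delta$ and their constants. So are two bi-infinite quasi-geodesics at finite Hausdorff distance.
\item An $(8\delta+1)$-local geodesic is a quasi-geodesic with constants depending only on $\delta$, and its endpoints are distinct if it has positive length. A concatenation of sufficiently long geodesics with bounded Gromov products at the junctions is also a quasi-geodesic with controlled constants.
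\item A side of a geodesic polygon with at most five sides can be cut into segments, each lying in a bounded neighbourhood of a different one of the remaining sides.
\end{itemize}

An action of $G$ is \emph{acylindrical} if for every $\eta$ there are $R$ and $N$ such that at most $N$ elements move each of two given points at distance at least $R$ by at most $\eta$. For such an action on a hyperbolic graph there is $\tau > 0$ such that every $g \in G$ either has bounded orbits or satisfies $d(x, g^ix) \geq \tau|i|$ for all $x$ and $i$ \cite[Lemma 2.2]{Bow}. In the second case $g$ is \emph{loxodromic}. In any group we have the subgroups
\begin{align*}
E(g) &= \{x \mid xg^ix^{-1} = g^{\pm i} \text{ for some } i \geq 1\},\\
E^+(g) &= \{x \mid xg^ix^{-1} = g^{i} \text{ for some } i \geq 1\}.
\end{align*}
If $g$ is loxodromic for an acylindrical action, then $E(g)$ is virtually cyclic and contains every $x$ for which $xgx^{-1}$ and $g$ have a common nontrivial power \cite[Lemma 6.5, Corollary 6.6]{DGO}. We include a proof of another well-known fact.

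\begin{lemma}\label{axes}
Let $G$ act acylindrically on a hyperbolic Cayley graph of $G$. For all $k$ and $\eta$ there is $M$ with the following property. Suppose that $g, g'$ are loxodromic of length at most $k$, that $i \geq M$ and $j \geq 0$, and that $d(x,x') \leq \eta$ and $d(xg^i, x'g'^j) \leq \eta$. Then $xgx^{-1}$ and $x'g'x'^{-1}$ have a common positive power.
\end{lemma}

\begin{proof}
Call these elements $f$ and $f'$. All bounds below depend only on $G$, $k$ and $\eta$. The sequences $(f^ax)_{0 \leq a \leq i}$ and $(f'^ax')_{0 \leq a \leq j}$ are quasi-geodesics with bounded constants, so they are at bounded Hausdorff distance from $J = [x, f^ix]$. For each $a \geq 0$ with $d(x, f^ax) \leq |J|/4$, choose $a' \geq 0$ with $d(f^ax, f'^{a'}x')$ bounded. Up to bounded error, both $f^a$ and $f'^{a'}$ move each point of the first half of $J$ forward along $J$ by $d(x, f^ax)$. Thus $f'^{-a'}f^a$ moves these points a bounded distance. Restrict $a$ to the multiples of a suitable constant, so that $a'$ increases strictly with $a$. If $M$ is large, then two of the elements $f'^{-a'}f^a$ coincide by acylindricity, and the lemma follows.
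\end{proof}

Our main tool is Ol'shanskii's form of the Greendlinger lemma \cite[Lemma 6.6]{Ol93}, stated for arbitrary alphabets by Osin \cite[Lemma 4.4]{Os10}. We need the case $\lambda = 1$, $c = 0$, $\mu = 1/5000$.

\begin{proposition}\label{green}
Suppose that the Cayley graph of $G$ over a symmetric alphabet is hyperbolic. There are constants $\varepsilon$ and $\rho$ for which the following holds. Let $\mathcal{R}$ be a set of words, closed under cyclic shifts and inversion, such that
\begin{enumerate}
\item[$(\dagger)_1$] each word in $\mathcal{R}$ is geodesic in $G$ and has length at least $\rho$;
\item[$(\dagger)_2$] if $U, U'$ are prefixes of $R, R' \in \mathcal{R}$ with $\max\{|U|,|U'|\} \geq \min\{|R|,|R'|\}/5000$, and $U' =_G YUZ$ with $|Y|, |Z| \leq \varepsilon$, then $YRY^{-1} =_G R'$.
\end{enumerate}
Then each nonempty word which is geodesic in $G$ and trivial in $G/\langle\langle \mathcal{R} \rangle\rangle$ has a subword equal in $G$ to $YUZ$, where $|Y|,|Z| \leq \varepsilon$ and $U$ is a prefix of some $R \in \mathcal{R}$ with $|U| > 0.99|R|$.
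\end{proposition}

Let $P$ be the free product of $A$ with the free group on $\{y_\alpha\}_{\alpha < \kappa}$. From now on all words and Cayley graphs are over the alphabet
\[
\mathcal{A} = (A \setminus \{1\}) \cup \{y_\alpha^{\pm 1} \mid \alpha < \kappa\}.
\]
The \emph{indices} of a word are those $\alpha$ for which $y_\alpha^{\pm 1}$ occurs in it, and the indices of an element of $P$ are those of its normal form. For a quotient $G$ of $P$ and $C \subseteq \kappa$, let $G(C)$ be the subgroup generated by $A$ and $\{y_\alpha\}_{\alpha \in C}$. We call $G$ \emph{tame} if the following hold.

\begin{enumerate}
\item[(T1)] The Cayley graph of $G$ is hyperbolic and $G$ acts on it acylindrically.
\item[(T2)] The elements of $\mathcal{A} \cup \{1\}$ are distinct in $G$. Each element not conjugate into $A$ is loxodromic, and so is $axa'x^{-1}$ whenever $a, a' \in A \setminus \{1\}$ and $x \in G \setminus A$.
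\item[(T3)] If $C$ is closed, every geodesic word for an element of $G(C)$ has its indices in $C$.
\item[(T4)] For every $\eta$ there is $M$ such that, for all closed $C$ and all $x \notin G(C)$, the set $\{u \in G(C) \mid d(u, xG(C)) \leq \eta\}$ has diameter at most $M$.
\item[(T5)] If $C$ is closed, $\gamma \in C$ and $\gamma + 1 \notin C$, there is a homomorphism $\chi_{C,\gamma}: G(C) \rightarrow \mathbb{Z}/2$ which sends $y_\gamma$ to $1$ and kills $A$ and all $y_\alpha$ with $\alpha \in C \setminus \{\gamma\}$.
\end{enumerate}

Let $G(C)^{\circ}$ be the set of elements of $G(C)$ killed by every $\chi_{C,\gamma}$. It is a normal subgroup of $G(C)$, and the quotient is an elementary abelian $2$-group.

\begin{lemma}\label{basic}
The group $P$ is tame. If $G$ is tame and $g \in G$ is loxodromic, then
\begin{enumerate}[(i)]
\item $E^+(g)$ is infinite cyclic;
\item for $h \notin E(g)$ we have $E^+(g) \cap hE^+(g)h^{-1} = \{1\}$, so only the identity commutes with both $g$ and $h$;
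\item for closed $C$ the element $g$ stabilizes at most one left coset of $G(C)$, and if $g \in G(C)$ then $E(g) \leq G(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Cayley graph of $P$ is equivariantly quasi-isometric to the Bass--Serre tree with vertex set $P/A$, whose edge stabilizers are trivial. This gives (T1) and (T2). The geodesic words are the normal forms, which gives (T3), and (T5) is clear. If $x \notin P(C)$, write $x = ux_0u'$ with $u, u' \in P(C)$ and with $x_0$ beginning and ending in letters outside $P(C)$. Every geodesic from $P(C)$ to $xP(C)$ passes through $u$, so (T4) holds with $M = 2\eta$.

By (T2), a nontrivial element of finite order in $G$ is conjugate into $A$, and a nontrivial element of $A$ commutes with nothing outside $A$. So the virtually cyclic group $E^+(g)$ is torsion-free, proving (i). A nontrivial intersection in (ii) would give $g$ and $hgh^{-1}$ a common nontrivial power. If $g$ stabilizes two cosets, then an unbounded $\langle g \rangle$-orbit in one stays at constant distance from the other, so they are equal by (T4). Applying this to the powers of $g$ gives the rest of (iii).
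\end{proof}

\section{The inductive step}\label{Step}

Let $G$ be tame and let $m, k \geq 1$. An \emph{$(m,k)$-task} is a pair $(t,b)$, with $t = (g, h_1, \ldots, h_m) \in G^{m+1}$ and $b \in G$, such that
\begin{enumerate}
\item[$(*)_1$] $g, h_1, \ldots, h_m, b$ have length at most $k$;
\item[$(*)_2$] $g$ is loxodromic and $h_1, \ldots, h_m, b \notin E(g)$;
\item[$(*)_3$] if $C$ is closed, $x \in G$ and $x^{-1}\langle t \rangle x \leq G(C)$, then $x^{-1}bx \in G(C)^{\circ}$.
\end{enumerate}
Two tuples are \emph{conjugate} if a single element conjugates one to the other. This section is devoted to the following.

\begin{lemma}\label{step}
Let $G$ be tame and let $T \subseteq G^{m+1}$ be a set of pairwise nonconjugate tuples. Suppose that $(t, b_t)$ is an $(m,k)$-task for each $t \in T$. Then $G$ has a tame quotient in which $b_t \in \langle t \rangle$ for all $t \in T$.
\end{lemma}

We may assume $T \neq \emptyset$. Let $\Gamma$ be the Cayley graph of $G$, with hyperbolicity constant $\delta \in \mathbb{N}$. Let $s$ be a multiple of $2m$, to be fixed shortly, let $n$ be a large even integer, and put $n_i = n + 2i^2$. For $t = (g, h_1, \ldots, h_m) \in T$, let $c_1, \ldots, c_s$ be obtained by repeating the list
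\[
h_1, h_1, h_2, h_2, \ldots, h_m, h_m.
\]
Put $c_{s+1} = b_t$ and
\[
r_t = g^{n_1}c_1\, g^{n_2}c_2 \cdots g^{n_{s+1}}c_{s+1}.
\]
Let $\bar{G}$ be the quotient of $G$ by the normal closure of all the $r_t$. Then $b_t \in \langle t \rangle$ in $\bar{G}$, and we must show that $\bar{G}$ is tame when $n$ is large.

Spell $g$ and the $c_i$ by geodesic words, and let $\beta_t$ be the bi-infinite path through $1$ which reads the displayed expression repeatedly. Its subpaths reading $g^{n_i}$ are its \emph{blocks}. Since $c_i \notin E(g)$, Lemma \ref{axes} bounds the distance for which two adjacent blocks can fellow travel. So there is $\lambda$, depending only on $G$ and $k$, such that $\beta_t$ is a $(\lambda,\lambda)$-quasi-geodesic for large $n$. Fix $s \geq 10^7\lambda km$.

In the rest of this section, the constants implicit in $O(1)$ and in the words \emph{uniform} and \emph{close} (at distance $O(1)$) depend only on $G$, $m$ and $k$. In particular they do not depend on $n$, $t$ or $C$. A path \emph{follows} a set if it lies in an $O(1)$-neighbourhood of that set. A statement with such a hypothesis is asserted for any fixed value of the constant, once $n$ is large enough. Only finitely many constants will occur, so a single $n$ serves for the whole proof.

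Let $R_t$ be a shortest word representing a conjugate of $r_t$. Let $\ell_t$ be a bi-infinite path reading $R_t$ repeatedly, on which $r_t$ acts as the shift by $|R_t|$. We have
\[
|R_t| \geq \lim_{j \to \infty} d(1, r_t^j)/j \geq sn/\lambda.
\]
The subpaths of $\ell_t$ of length at most $|R_t|$ are geodesic. Hence $\ell_t$ is a uniform quasi-geodesic, and it is at Hausdorff distance $O(1)$ from $\beta_t$.

A \emph{line} is a translate $\ell = x\ell_t$, and we put $r_\ell = xr_tx^{-1}$ and $|\ell| = |R_t|$. (Lemma \ref{rigid} shows that these depend only on $\ell$.) A \emph{$\theta$-arc} of $\ell$ is a subpath of length between $\theta|\ell|$ and $|\ell|$. For large $n$, a block together with the next $c_i$ has length between $n$ and $2kn$. By the choice of $s$, each $10^{-4}$-arc of $x\ell_t$ is therefore at Hausdorff distance $O(1)$ from a subpath of $x\beta_t$ containing at least $100m$ blocks.

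\begin{lemma}\label{rigid}
Let $p$ be a $10^{-4}$-arc of $\ell = x\ell_t$.
\begin{enumerate}[(i)]
\item If $p$ follows $x'\ell_{t'}$, then $t' = t$ and $x^{-1}x' \in \langle r_t \rangle$. In particular, if $p$ follows $f\ell$ with $f \in G$, then $f \in \langle r_\ell \rangle$.
\item If $C$ is closed and $p$ follows $uG(C)$, then $u^{-1}r_\ell u \in G(C)^{\circ}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the subpath of $x\beta_t$ just described.

(i) We use primes for the data of $t'$. There is a subpath $q'$ of $x'\beta_{t'}$, or of its reverse, with $q'_\pm$ close to $q_\pm$. Let $\sigma = 1$ or $\sigma = -1$ accordingly, so that the blocks along $q'$ read powers of $g'' = g'^{\sigma}$. To a block along $q$ starting at $v$ attach the element $vgv^{-1}$, and do the same along $q'$ with $g''$. Call two blocks \emph{parallel} if their elements have a common positive power. This is an equivalence relation.

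Distinct blocks of $x\beta_t$ are not parallel. Indeed, suppose that they were, and that they start at $v$ and at a later vertex $v^*$. The uniform quasi-geodesics $v\langle g \rangle$ and $v^*\langle g \rangle$ are then at finite Hausdorff distance, hence at Hausdorff distance $O(1)$. So the whole path from $v$ to the end of the later block follows $v\langle g \rangle$. In particular the block starting at $vg^{n_i}c_i$ does, and Lemma \ref{axes} gives $c_i \in E(g)$, a contradiction. The same holds for $x'\beta_{t'}$.

Each block in $q$ fellow travels a subpath of $q'$ which meets $O(1)$ blocks. It therefore fellow travels one of them for a length at least a fixed positive multiple of $n$, and is parallel to it by Lemma \ref{axes}. The same is true with $q$ and $q'$ exchanged. By the previous paragraph this matching is one-to-one. It preserves order, because the long overlaps occur in the same order along $q$ and $q'$. So consecutive blocks are matched with consecutive blocks.

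Among $100m$ consecutive matched pairs, each of the two paths passes the end of its relator at most once. So there is an interval $I$ of $30m$ indices with the following property. For $i \in I$, a block starting at $v_i$ and reading $g^{n_i}$ is parallel to a block starting at $v_i'$ and reading $(g'')^{n_{j(i)}}$, where $j(i) = j_0 + \sigma i$. When $i, i+1 \in I$ we have
\[
v_{i+1} = v_i g^{n_i}c_i, \qquad v'_{i+1} = v'_i (g'')^{n_{j(i)}}c''_i,
\]
and the sequences $(c_i)$ and $(c_i'')$ are $2m$-periodic in this range. If $\sigma = 1$ then $c''_i = c'_{j(i)}$.

Put $w_i = v_i^{-1}v_i'$ and let $w$ be one of the $w_i$. Write $E^+(g) = \langle z \rangle$, where $g = z^e$ with $e > 0$. Each $w_ig''w_i^{-1}$ has a common positive power with $g$. Hence $wg''w^{-1} = z^{e'}$ with $e' > 0$, and $w_i = z^{\nu_i}w$ for some integers $\nu_i$. The equations above become
\begin{equation}\label{double}
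wc''_iw^{-1} = z^{\varphi(i) - \nu_i}\, c_i\, z^{\nu_{i+1}},
\end{equation}
where
\[
\varphi(i) = e(n + 2i^2) - e'\bigl(n + 2(j_0 + \sigma i)^2\bigr).
\]
By Lemma \ref{basic}(ii), the two exponents in \eqref{double} are determined by $c_i$ and $c_i''$. They are thus $2m$-periodic, and so is $\varphi$ away from the ends of $I$. A polynomial of degree at most two which takes a value three times is constant. So $e = e'$ and $j_0 = 0$. As $i$ and $j(i)$ are positive, $\sigma = 1$. Hence $\varphi = 0$ and $wg'w^{-1} = g$.

For odd $i$ we have $c_i = c_{i+1}$ and $c_i' = c'_{i+1}$, so \eqref{double} gives $\nu_i = \nu_{i+1} = \nu_{i+2}$. Thus $\nu_i$ is constant away from the ends of $I$, and for such $i$ the element $w_i$ conjugates $t'$ to $t$. By hypothesis $t' = t$. Now $w_i$ commutes with $g$ and $h_1$, so $w_i = 1$. The two paths therefore start their $i$th blocks at the same vertex, which means that $x^{-1}x' \in \langle r_t \rangle$.

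(ii) Put $U = uG(C)$ and consider a block in $q$ which starts at $v$ and reads $g^{n_i}$. The vertices $vg$ and $vg^{n_i}$ are close to both $U$ and $vgv^{-1}U$. These cosets are equal by (T4), so $g$ stabilizes $V = v^{-1}U$. By Lemma \ref{basic}(iii), the coset $V$ is the same for all blocks in $q$. Comparing consecutive blocks shows that $c_i$ stabilizes $V$, so all of $\langle t \rangle$ does.

Write $V = wG(C)$. By $(*)_3$ we have $w^{-1}b_tw \in G(C)^{\circ}$. Each entry of $t$ has even exponent sum in $r_t$, so $w^{-1}r_tw \in G(C)^{\circ}$ too. Finally $v \in x\langle t, b_t \rangle$, so $U = vV = xwG(C)$, and the conclusion follows.
\end{proof}

Let $\bar\Gamma$ be the Cayley graph of $\bar{G}$, with metric $\bar{d}$, and denote images by bars. Call a path in $\Gamma$ \emph{taut} if its image is geodesic. Let $L$ be the maximum of the numbers $|\ell|$. It is finite, although it depends on $n$.

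Suppose that a $0.51$-arc $p$ of $\ell$ follows $[v,v']$, and orient it from $v$ towards $v'$. For one of $r = r_\ell^{\pm 1}$ we have $d(p_-, rp_+) \leq |\ell| - |p|$, and so
\[
d(v, rv') \leq d(v,v') + |\ell| - 2|p| + O(1) < d(v,v').
\]
This proves the first of the following two facts.
\begin{enumerate}
\item[(S1)] No $0.51$-arc follows a taut path.
\item[(S2)] If $v \neq v'$ and $\bar{v} = \bar{v}'$, then a $0.99$-arc of some line $\ell$ follows $[v,v']$, and $d(v, rv') < d(v,v')$ for one of $r = r_\ell^{\pm 1}$.
\end{enumerate}
For (S2), apply Proposition \ref{green} to the cyclic shifts of the words $R_t^{\pm 1}$. Condition $(\dagger)_1$ is clear. In $(\dagger)_2$, the line reading $R'$ from $1$ and the line reading $R$ from $Y$ coincide by Lemma \ref{rigid}(i). They are read in the same direction, so $R'$ and $YRY^{-1}$ are the same one of $r_\ell^{\pm 1}$.

\begin{lemma}\label{subgroups}
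The group $\bar{G}$ satisfies (T3), (T4) and (T5).
\end{lemma}

\begin{proof}
Let $C$ be closed. By (T3) for $G$, a geodesic with endpoints in a left coset of $G(C)$ has all its vertices in that coset.

(T3) Take a word which is geodesic in $\bar{G}$ and represents an element of $\bar{G}(C)$. It labels a taut path $[1,v]$. Choose $u \in G(C)$ with $\bar{u} = \bar{v}$ and $d(v,u)$ least. If $u \neq v$, apply (S2) to $[v,u]$. By (S1), the resulting arc contains a $0.48$-arc which follows $[1,u]$. So $r \in G(C)$ by Lemma \ref{rigid}(ii), and $ru$ contradicts the choice of $u$. Hence $v \in G(C)$, and (T3) for $G$ applies.

(T5) Let $u \in G(C) \setminus \{1\}$ with $\bar{u} = 1$. By (S2) and Lemma \ref{rigid}(ii), there is $r \in G(C)^{\circ}$ with $\bar{r} = 1$ such that $ru$ is shorter than $u$. By induction $u \in G(C)^{\circ}$. Thus each $\chi_{C,\gamma}$ descends to $\bar{G}(C)$.

(T4) Let $\bar{u}, \bar{u}'$ lie in one left coset of $\bar{G}(C)$ and $\bar{v}, \bar{v}'$ in another, with $\bar{d}(\bar{u},\bar{v}) \leq \eta$ and $\bar{d}(\bar{u}',\bar{v}') \leq \eta$. Consider the preimages $(v,u,u',v',v'')$ of $(\bar{v},\bar{u},\bar{u}',\bar{v}',\bar{v})$ for which $[v,u]$ and $[u',v']$ are taut, $u' \in uG(C)$ and $v'' \in v'G(C)$. Choose one with $d(v,v'')$ least. If $v = v''$, then (T4) for $G$ bounds $d(u,u')$.

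Otherwise apply (S2) to $[v,v'']$, and cut the arc into subarcs following the other four sides of the pentagon. If a $0.1$-arc of it follows $[u,u']$, then $r$ stabilizes $uG(C)$, and $(v,u,ru',rv',rv'')$ contradicts our choice. If a $0.1$-arc of it follows $[v',v'']$, then $(v,u,u',v',rv'')$ does so. By (S1) the arc must therefore come close to both $[v,u]$ and $[u',v']$. Thus $d(u,u') \leq 2\eta + L + O(1)$. In both cases the bound is independent of $C$.
\end{proof}

Statements like the next two are familiar in small cancellation theory (compare \cite{DGO, Ol93, Os10}). We give proofs which cover our infinite set of relators.

\begin{lemma}\label{acyl}
The group $\bar{G}$ satisfies (T1).
\end{lemma}

\begin{proof}
Let $W$ be a nonempty word which is trivial in $\bar{G}$. Either it has a subword of length at most $8\delta + 1$ which is not geodesic in $G$, or it labels a uniform quasi-geodesic in $\Gamma$ with distinct endpoints. In the second case a $0.99$-arc of some $\ell$ follows this path, by (S2). So $W$ has a subword, of length between $0.98|\ell|$ and a fixed multiple of $L$, which is equal in $\bar{G}$ to a word of length at most $0.02|\ell|$. Hence $\bar{G}$ has a Dehn presentation with relators of bounded length. It satisfies a linear isoperimetric inequality, and $\bar\Gamma$ is hyperbolic \cite[Theorem III.H.2.9]{BH}.

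Let $R_0$ and $N_0$ be the acylindricity constants of $G$ for the displacement $4\delta + 2$. Fix $\eta$, and let $p$ be a taut path with $|p| \geq 8\eta + 2L + R_0$. We bound, in terms of $|p|$, the number of $\bar{f} \in \bar{G}$ which move both ends of $\bar{p}$ by at most $\eta$. This suffices, since on a hyperbolic space acylindricity need only be checked for pairs of points at one fixed distance depending on $\eta$ \cite[Lemma 2.4]{Os16}. We claim that each such $\bar{f}$ has a preimage $f$ for which one of the following holds.
\begin{enumerate}[(a)]
\item Two vertices of $p$ at distance at least $R_0$ are within $2\delta + 1$ of vertices of $fp$.
\item Some line has a $0.1$-arc following $p$ and a $0.1$-arc following $fp$.
\end{enumerate}

Put $\bar{q} = \bar{f}\bar{p}$. Choose vertices $\bar{x} \in \bar{p}$ and $\bar{v} \in \bar{q}$ minimizing
\begin{equation}\label{cost}
3\bar{d}(\bar{x},\bar{v}) + \bar{d}(\bar{p}_-,\bar{x}) + \bar{d}(\bar{q}_-,\bar{v}),
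\end{equation}
and choose $\bar{x}', \bar{v}'$ in the same way using $\bar{p}_+, \bar{q}_+$. Both minima are at most $3\eta$. Let $x, x'$ be the corresponding vertices of $p$. Take taut paths $[x,v]$ and $[x',v']$ ending at preimages of $\bar{v}$ and $\bar{v}'$, and call them \emph{connectors}. They have length at most $\eta$ and are at least $2L + R_0$ apart. The lift of $\bar{q}$ through $v'$ has the form $q = fp$, with $f$ a preimage of $\bar{f}$. Let $v''$ be its vertex over $\bar{v}$. If $v'' = v$, we have a geodesic quadrilateral in $\Gamma$, and (a) holds.

Suppose that $v'' \neq v$ and (b) fails. Apply (S2) to $[v,v'']$ and cut the arc into subarcs following $p$, $q$ and the connectors. At most one connector is involved, as they are far apart. So two of the subarcs have total length at least $0.89|\ell|$, where one follows a connector $J$ and the other follows some $J' \in \{p,q\}$. By (S1), each is a $0.38$-arc. The image of $\ell$ closes up after length $|\ell|$, so in $\bar\Gamma$ both ends of the first subarc are within $0.11|\ell|$ of the second.

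Let $\bar{w}$ be the end of $\bar{J}$ which was chosen on $\bar{J}'$. We obtain vertices $\bar{u} \in \bar{J}$ and $\bar{w}' \in \bar{J}'$ with
\[
\Delta := \bar{d}(\bar{w},\bar{u}) \geq 0.37|\ell|, \qquad \bar{d}(\bar{u},\bar{w}') \leq 0.12|\ell|.
\]
Replacing $\bar{w}$ by $\bar{w}'$ changes \eqref{cost}, or its analogue at the other end, by at most $-3(\Delta - 0.12|\ell|) + \Delta + 0.12|\ell| < 0$. This contradiction proves the claim.

In case (a), record the two vertices and the $f^{-1}$-images of the two nearby vertices of $fp$. At most $N_0$ elements $f$ have the same record, so at most $N_0(|p|+1)^4$ elements arise. In case (b), both $\ell$ and $f^{-1}\ell$ have a $0.1$-arc following $p$. By Lemma \ref{rigid}(i), such a line is determined by two vertices of $p$ close to the ends of the arc, and the pair $(\ell, f^{-1}\ell)$ determines $\bar{f}$. So at most $(|p|+1)^4$ further elements $\bar{f}$ arise.
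\end{proof}

\begin{lemma}\label{elliptic}
The group $\bar{G}$ satisfies (T2).
\end{lemma}

\begin{proof}
By (S2), no nontrivial element of length at most $2$ dies in $\bar{G}$. So the elements of $\mathcal{A} \cup \{1\}$ remain distinct.

We first show that if no $0.7$-arc follows a geodesic $p$ of $\Gamma$, then
\begin{equation}\label{undist}
|p| \leq 10\,\bar{d}(\bar{p}_-, \bar{p}_+).
\end{equation}
Choose a vertex $x \in p$ minimizing $10\,\bar{d}(\bar{x},\bar{p}_+) + d(p_-,x)$, and a taut path $[x,v]$ with $\bar{v} = \bar{p}_+$. If $v = p_+$, then $|p|$ is at most the minimum, and \eqref{undist} follows. Otherwise a $0.99$-arc of some $\ell$ follows $[v,p_+]$. An initial part of the arc follows $[v,x]$, and the rest follows $[x,p_+]$. By the hypothesis and (S1), these parts are a $0.29$-arc and a $0.48$-arc respectively. So the ends of the arc are close to vertices $u \in [x,v]$ and $x' \in p$ with
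\[
\Delta := d(x,u) \geq 0.28|\ell|, \qquad d(u,x') \leq 1.01|\ell|, \qquad \bar{d}(\bar{u},\bar{x}') \leq 0.02|\ell|.
\]
Replacing $x$ by $x'$ changes the minimized quantity by at most $-9\Delta + 1.21|\ell| < 0$. This is a contradiction, and \eqref{undist} is proved.

Now suppose that $g \in G$ is loxodromic and $\bar{g}$ is not. Let $\|g\|$ be the length of a shortest word representing a conjugate of $g$. Let $\Lambda$ be a path reading this word repeatedly, on which $g$ acts as the shift by $\|g\|$. It is a uniform quasi-geodesic: if $\|g\| > 8\delta$ it is an $(8\delta+1)$-local geodesic, and otherwise we use the constant $\tau$. Its image is bounded, by Lemma \ref{acyl}. We claim that
\begin{equation}\label{long}
\text{a $0.7$-arc of some line $\ell$ follows $\Lambda$, and } \|g\| > 0.6|\ell|.
\end{equation}
The arc exists by \eqref{undist}. If $\|g\| \leq 0.6|\ell|$, then $g$ carries a $0.09$-arc at one end of it close to $\ell$, so $g \in \langle r_\ell \rangle$ by Lemma \ref{rigid}(i). But $g$ moves a point of $\ell$ by at most $0.6|\ell| + O(1)$, whereas nontrivial elements of $\langle r_\ell \rangle$ move it by at least $|\ell| - O(1)$. This proves \eqref{long}.

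Take an element of $\bar{G}$ which is not loxodromic, and let $g$ be a shortest element of $G$ whose image is conjugate to it. If $g$ were loxodromic, the subpaths of $\Lambda$ of length at most $\|g\|$ would be taut, and \eqref{long} would contradict (S1). So $g$ is conjugate into $A$, as required.

Finally let $a, a' \in A \setminus \{1\}$ and $\bar{x} \notin A$. Choose a preimage $x$ with $[1,x]$ taut. Put $f = xa'x^{-1}$ and $g = af$, so that $g$ is loxodromic. Suppose that $\bar{g}$ is not, and take $\ell$ as in \eqref{long}. Let $u, u' \in [1,x]$ be the points with $d(1,u) = (x \cdot ax)_1$ and $d(x,u') = (1 \cdot f)_x$. Since $d(1,a) = d(x,fx) = 1$, the element $a$ moves each point of $[1,u]$ by $O(1)$, and $f$ moves each point of $[u',x]$ by $O(1)$. As $\|g\| > 0.6|\ell|$, it follows that $u$ precedes $u'$ and that $J = [u,u']$ has length at least $0.29|\ell|$.

By the choice of $u$ and $u'$, both $d(u',au')$ and $d(u,fu)$ equal $2|J| + O(1)$. So the taut segments
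\[
\ldots,\ J^{-1},\ aJ,\ gJ^{-1},\ gaJ,\ g^2J^{-1},\ \ldots
\]
join up, with gaps of length $O(1)$, to form a uniform quasi-geodesic at Hausdorff distance $O(1)$ from $\Lambda$. The $0.7$-arc follows this path. By (S1), some junction is close to a point of the arc lying at least $0.09|\ell|$ from both of its ends. A conjugate $c$ of $a$ or of $a'$ moves this junction by $O(1)$ and carries one adjacent segment onto the other. So a $0.08$-arc of $\ell$ follows $c\ell$, and $c \in \langle r_\ell \rangle$. This is impossible, since $c$ is nontrivial and has bounded orbits.
\end{proof}

Lemmas \ref{subgroups}, \ref{acyl} and \ref{elliptic} show that $\bar{G}$ is tame, which proves Lemma \ref{step}.

\section{Construction and verification}\label{Build}

List the elements of $A$ as $\{a_\alpha\}_{\alpha < \kappa}$, allowing repetitions. For a finite tuple $t$ in $P$, let $C_t$ be the closure of the set of indices of its entries, and put
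\[
Q_t = \langle a_\alpha, y_\alpha \mid \alpha \in C_t \rangle \leq P.
\]
This group is countable, and we list it as $\{b_i(t)\}_{i \geq 1}$. Well-order $P$, and order the tuples of each length lexicographically. Fix a sequence $(m_k, i_k)_{k \geq 1}$ in which every pair of positive integers occurs infinitely often.

We define tame groups $G_k$, starting with $G_1 = P$. Given $G_k$, let $T_k$ be the set of $t \in P^{m_k + 1}$ such that
\begin{itemize}
\item $t$ is least among the tuples whose image in $G_k$ is conjugate to that of $t$; and
\item the image of $(t, b_{i_k}(t))$ in $G_k$ is an $(m_k,k)$-task.
\end{itemize}
By Lemma \ref{step}, $G_k$ has a tame quotient $G_{k+1}$ in which $b_{i_k}(t) \in \langle t \rangle$ for all $t \in T_k$. Let $H$ be the direct limit of the $G_k$.

Call an element of $H$ \emph{loxodromic} if it is not conjugate into $A$. All preimages of such an element in all the $G_k$ are loxodromic, by (T2).

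\begin{lemma}\label{limit}
The group $H$ satisfies (T2), (T3) and (T5). Each loxodromic $g \in H$ has infinite order and locally cyclic centralizer, and satisfies (ii) and (iii) of Lemma \ref{basic}. A subgroup of $H$ with no loxodromic element is conjugate into $A$.
\end{lemma}

\begin{proof}
Finitely many equations which hold in $H$ already hold in some $G_k$, and a word which is geodesic in $H$ is geodesic in every $G_k$. So a failure of any claim in the first two sentences would contradict tameness or Lemma \ref{basic} in some $G_k$.

Let $K \neq \{1\}$ have no loxodromic element. After conjugating, $K$ contains some $a \in A \setminus \{1\}$. An element of $K \setminus A$ would have the form $xa'x^{-1}$ with $a' \in A \setminus \{1\}$ and $x \notin A$, and then $axa'x^{-1} \in K$ would be loxodromic. So $K \leq A$.
\end{proof}

\begin{lemma}\label{trap}
Every proper subgroup of $H$ lies in $H(C)$ for some closed $C \neq \kappa$.
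\end{lemma}

\begin{proof}
Suppose that $K \leq H$ lies in no such $H(C)$. We show that $K = H$. By Lemma \ref{closed}(ii), applied to the indices of a conjugator, the hypothesis passes to conjugates of $K$. We use the same letter for an element of $P$ and for its images, and $E(g)$ is taken in $H$.

By Lemma \ref{limit}, $K$ contains a loxodromic element $g$. Some proper closed $C$ has $g \in H(C)$, and then $E(g) \leq H(C)$. So there is $h_1 \in K \setminus E(g)$. After conjugating $K$, we may assume that $(g,h_1) \in P^2$ is least among the pairs conjugate to it in $H$. Let $D$ be given by Lemma \ref{closed}(ii) for the set of indices of $g$.

Let $Z$ be the set of indices outside $D$ which occur in geodesic words of $H$ for elements of $K \setminus E(g)$. These elements generate $K$, so $K \leq H(\cl(Z) \cup D)$. Hence $\cl(Z) = \kappa$.

Let $b \in P$ have image outside $E(g)$. Choose a finite set $F$ which contains the indices of $g$ and for which $b \in \langle a_\alpha, y_\alpha \mid \alpha \in F \rangle$. Put $F' = F \cup \{\alpha + 1 \mid \alpha \in F\}$, and take a finite $Z_0 \subseteq Z$ with $F' \subseteq \cl(Z_0)$. Choose $h_2, \ldots, h_m \in K \setminus E(g)$ so that each element of $Z_0$ is an index of a geodesic word for one of them.

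Let $t \in P^{m+1}$ be the least tuple conjugate in $H$ to $(g, h_1, \ldots, h_m)$. Since the order is lexicographic, $t$ begins with $(g,h_1)$. The conjugator therefore commutes with $g$ and $h_1$ in $H$, so it is trivial. Thus the image of $t$ in $H$ is exactly $(g, h_1, \ldots, h_m)$.

We claim that for every $k$, every closed $C$ and every $x \in G_k$,
\begin{equation}\label{support}
x^{-1}\langle t \rangle x \leq G_k(C) \quad \text{implies} \quad F' \subseteq C \text{ and } x \in G_k(C).
\end{equation}
The set $C \cup D$ is closed, and $g$ stabilizes both $G_k(C \cup D)$ and $xG_k(C \cup D)$. By Lemma \ref{basic}(iii) we get $x \in G_k(C \cup D)$, and so $\langle t \rangle \leq G_k(C \cup D)$. Hence $h_2, \ldots, h_m \in H(C \cup D)$. Now (T3) for $H$ gives $Z_0 \subseteq C$, so $F' \subseteq C$. In particular $g \in G_k(C)$, and Lemma \ref{basic}(iii) gives $x \in G_k(C)$. This proves \eqref{support}.

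If $F' \subseteq C$, then no $\gamma \in F$ has $\gamma + 1 \notin C$, and so $b \in G_k(C)^{\circ}$. Thus \eqref{support} shows that $(t,b)$ satisfies $(*)_3$ in every $G_k$. It satisfies $(*)_2$ in every $G_k$ because it does so in $H$, and it satisfies $(*)_1$ for large $k$. Taking $k = 1$, $x = 1$ and $C = C_t$ in \eqref{support} shows that $b \in Q_t$, say $b = b_i(t)$. Also $t$ is least in its conjugacy class in every $G_k$, as it is so in $H$.

It follows that $t \in T_k$ for all large $k$ with $(m_k,i_k) = (m,i)$. Hence $b \in \langle t \rangle \leq K$ in $H$. We have shown that $K$ contains the complement of the proper subgroup $E(g)$, so $K = H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (T2) for $H$, we have $|H| = \kappa$ and $A$ is a malnormal subgroup of $H$. By (T3), if $C$ is closed and $\alpha \notin C$ then $y_\alpha \notin H(C)$. So $H(C) \neq H$ for proper closed $C$, and in particular $A = H(\emptyset)$ is proper. Property (2) is part of Lemma \ref{limit}.

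Let $K$ be a proper subgroup of $H$. By Lemma \ref{trap}, there is a proper closed $C$ with $K \leq H(C)$. If $K$ is normal, it stabilizes every left coset of $H(C)$, and so it has no loxodromic element. Then $K$ lies in the proper malnormal subgroup $A$, and must be trivial. This is (1).

For arbitrary proper $K$, put $\gamma = \min(\kappa \setminus C)$ and $C' = C \cup \{\gamma\}$. By Lemma \ref{closed}(i) and (T5), the homomorphism $\chi_{C',\gamma}$ is defined on $H(C')$. Its kernel $N$ satisfies
\[
K \leq N < H(C') < H.
\]
So $K$ is not maximal. The element $y_\gamma$ normalizes $N$ and lies outside it. Hence $y_\gamma \notin \langle K \cup y_\gamma^{-1}Ky_\gamma \rangle$, and $K$ is not abnormal. This proves (3) and (4).

Suppose that $\kappa > |A| + \aleph_0$ and that there is a J\'onsson algebra of cardinality $\kappa$. Then $|C| < \kappa$ by our choice of $\mathcal{F}$, and so $|K| \leq |A| + |C| + \aleph_0 < \kappa$. Thus $H$ is a J\'onsson group.

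Conversely, let $H$ be any J\'onsson group as in the theorem. It is a J\'onsson algebra, and $|A| < \kappa$ because $A$ is proper. By (3), $H$ is not finitely generated, so if $\kappa = \aleph_0$ it would be locally finite. An infinite locally finite group has an infinite abelian subgroup \cite{HK}, so $H$ would be abelian, contrary to (1). Hence $\kappa > \aleph_0$.
\end{proof}

\begin{remark}\label{many}
For each infinite $\kappa$ there are $2^{\kappa}$ pairwise nonisomorphic torsion-free groups of cardinality $\kappa$ satisfying (1), (3) and (4). Indeed, let $A$ be torsion-free abelian and not locally cyclic. Being malnormal, $A$ is a maximal abelian subgroup of $H$. By Lemma \ref{limit}, every abelian subgroup of $H$ which is not locally cyclic is conjugate into $A$. So $H$ determines $A$ up to isomorphism. There are $2^{\kappa}$ choices for $A$: see \cite{Sh74} for uncountable $\kappa$, and use the groups $B \times B$ with $0 \neq B \leq \mathbb{Q}$ for $\kappa = \aleph_0$.
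\end{remark}

\begin{remark}\label{soluble}
There is a countable soluble group of exponent $12$ which has no proper abnormal subgroup and is not locally nilpotent. Let $B$ be a countably infinite elementary abelian $2$-group. Let $V$ be the group of functions $B \rightarrow \mathbb{Z}/3$ which are constant outside a finite set, and let $S \leq V$ consist of the functions of finite support. The restricted wreath product $Q = \{\pm 1\} \wr B$ acts on $V$ by translations and finitely many changes of sign. Put $G = V \rtimes Q$. This group is soluble and locally finite. It contains the symmetric group of degree three, so it is not locally nilpotent.

A locally nilpotent group has no proper abnormal subgroup. For if $g \in \langle K \cup g^{-1}Kg \rangle$, then the same holds for a finitely generated $K_0 \leq K$. The nilpotent group $\langle K_0, g \rangle$ is then the normal closure of $K_0$, so it equals $K_0$.

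Now let $K$ be abnormal in $G$. Since $G/S \cong \mathbb{Z}/3 \times Q$ is locally nilpotent, $KS = G$. So $K \cap V$ is nontrivial, and it is normal in $KV = G$. Take a function in $K \cap V$ and a point where it is nonzero. Changing the sign at that point and subtracting gives an element of $K \cap V$ supported at one point. Its translates generate $S$. Hence $S \leq K$ and $K = G$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bow} B. H. Bowditch, \emph{Tight geodesics in the curve complex}, Invent. Math. 171 (2008), 281--300.

\bibitem{BH} M. R. Bridson, A. Haefliger, Metric Spaces of Non-Positive Curvature, Springer (1999).

\bibitem{CoJ} S. M. Corson, \emph{J\'onsson groups of various cardinalities}, arXiv:2101.11035 (2021).

\bibitem{Co} S. M. Corson, \emph{Infinite simple groups with no proper abnormal subgroups}, arXiv:2505.07330 (2025).

\bibitem{DGO} F. Dahmani, V. Guirardel, D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no. 1156.

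\bibitem{HK} P. Hall, C. R. Kulatilaka, \emph{A property of locally finite groups}, J. London Math. Soc. 39 (1964), 235--239.

\bibitem{KhMaz} E. I. Khukhro, V. D. Mazurov (eds.), Unsolved Problems in Group Theory: The Kourovka Notebook, arXiv:1401.0300.

\bibitem{KRV} L. A. Kurdachenko, A. Russo, G. Vincenzi, \emph{Groups without proper abnormal subgroups}, J. Group Theory 9 (2006), 507--518.

\bibitem{Ob} V. N. Obraztsov, \emph{A new embedding scheme for groups and some applications}, J. Austral. Math. Soc. Ser. A 61 (1996), 267--288.

\bibitem{Ol} A. Yu. Ol'shanskii, Geometry of Defining Relations in Groups, Kluwer (1991).

\bibitem{Ol93} A. Yu. Ol'shanskii, \emph{On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993), 365--409.

\bibitem{Os10} D. Osin, \emph{Small cancellations over relatively hyperbolic groups and embedding theorems}, Ann. of Math. 172 (2010), 1--39.

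\bibitem{Os16} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{Sh74} S. Shelah, \emph{Infinite abelian groups, Whitehead problem and some constructions}, Israel J. Math. 18 (1974), 243--256.

\bibitem{Sh} S. Shelah, \emph{On a problem of Kurosh, J\'onsson groups, and applications}, in Word Problems II, North-Holland (1980), 373--394.

\end{thebibliography}

\end{document}
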